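# GARSIDE GROUPS: SHORT PROOFS OF BIAUTOMATICITY AND RECOGNITION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of Dehornoy's theorems that Garside groups are biautomatic and form a recursively enumerable class, including his criterion for a complemented presentation to define a Garside monoid. Biautomaticity follows from one lattice formula for the vertices of a normal path. The criterion follows from one identity showing that word reversing respects the defining relations in its second argument. We never need to compute how multiplication changes a normal form, nor to extend the cube property to all words.

**Key words:** Garside monoid; biautomatic group; lattice; word reversing; cube property.

This article concerns the main results of Dehornoy's *Groupes de Garside* [6], which we prove again in their original generality.

**Theorem A.** *Garside groups are biautomatic.*

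**Theorem B.** *The finite presentations of Garside groups form a recursively enumerable set, and so do those of Garside monoids.*

Theorem B comes from an explicit criterion, whose proof takes up most of [6]. The conditions $(**)$ below are those of [6, Proposition 6.14], and are recalled in Definition 3.3.

**Theorem B′.** *(i) Let $M$ be a Garside monoid and $f$ an lcm selector on a generating set $\Sigma$. Then $M$ has the presentation $\langle\Sigma;R_f\rangle^+$, and $f$ satisfies $(**)$.*

*(ii) Let $f$ be a reversing function on $\Sigma$ satisfying $(**)$. Then $\langle\Sigma;R_f\rangle^+$ is a Garside monoid, and $f$ is an lcm selector for it.*

Generating sets in (i) are finite and do not contain $1$. Both conventions are implicit in [6], and the statement fails without them.

Theorem A extends results of Thurston [11, Chapter 9], Charney [3, 4] and Dehornoy–Paris [10], which build on Garside's work [12]. The proof in [6] multiplies a normal form by a generator, constructs a candidate for the new normal form, and checks each kind of junction in it. The later theory organizes these checks as domino rules [8, 9]. Another route combines two substantial theorems: Garside groups are Helly [15], and Helly groups are biautomatic [2].

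We keep the classical normal form, but describe its path from $g$ to $h$ by its vertices, $g\wedge h\Delta^t$ and $g\Delta^t\wedge h$ for $t\ge0$. Fellow travelling then amounts to the monotonicity of $\wedge$, and regularity to a descending induction. The ingredients are known. Expressing prefixes of a greedy form as meets with powers of $\Delta$ is classical, and is used geometrically in [1], for instance. The viewpoint of a lattice with a cofinal automorphism is that of Haettel [13] and Haettel–Huang [14]. Our contribution here is to derive the whole theorem directly from the formula.

The main simplification concerns Theorem B′(ii). Its difficulty is that the presented monoid is not known to be Noetherian, so the inductions of [5, 7] are unavailable. In [6, Sections 5–6], the cube property is extended from a finite set to all words by proving that reversing respects equivalence in both arguments. This requires auxiliary relations on decomposed words, which are carried through a two-dimensional diagram. The treatments in [8, 9] also pass through completeness of reversing, and Rump's self-similar closure of an L-algebra [16] extends the corresponding identity to a free monoid.

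We observe that compatibility in the *second* argument already gives cancellation and lcms. This one-sided statement is preserved by composition, so it need only be proved when the first argument is a letter. It then follows from the single identity (4.1). The local uses of the cube property are those of [6, Lemmas 6.2 and 6.6], and cutting a word around one relation also appears in [6, 7]. What disappears is the machinery that propagates these facts. The remaining steps, in Sections 1 and 3, are shortened forms of arguments from [5, 6, 10]. They are proved in full. The only results we quote are Ore's theorem and the fellow traveller criterion.

Section 1 characterizes Garside monoids by a duality condition. Section 2 proves Theorem A, using only Definition 1.1 and Lemma 1.2. Section 3 introduces reversing and proves Theorem B′(i). Section 4 treats the cube property, and Section 5 deduces Theorems B′(ii) and B.

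We write $\Sigma^*$ for the free monoid on $\Sigma$ and $\varepsilon$ for the empty word. The monoid and the group presented by $(\Sigma,R)$ are $\langle\Sigma;R\rangle^+$ and $\langle\Sigma;R\rangle$. Statement numbers in [6] refer to the arXiv version.

## 1. Divisibility and duality

In a monoid $M$, write $x\le y$ if $x$ is a left divisor of $y$, that is, $y\in xM$. Call $M$ *conical* if $xy=1$ implies $x=y=1$. If $M$ is conical and left cancellative, then $\le$ is a partial order. Its joins $\vee$ are the right lcms and its meets $\wedge$ are the left gcds. Left multiplication by $x$ is an order isomorphism onto the upper set $xM$, so it preserves joins.

**Definition 1.1.** An *atom* is an element other than $1$ that is not a product of two elements other than $1$. A monoid is *atomic* if each element $x$ is a product of atoms and the lengths of these products have a finite maximum $\|x\|$.

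A *Garside monoid* is an atomic cancellative monoid in which any two elements have left and right lcms and gcds, and which has a *Garside element*: an element $\Delta$ whose left divisors and right divisors form the same finite generating set. A *Garside group* is the group of fractions of a Garside monoid.

In an atomic monoid we have $\|xy\|\ge\|x\|+\|y\|$, and $\|x\|\ge1$ for $x\ne1$. In particular, the monoid is conical. The group of fractions is supplied by Ore's theorem: a cancellative monoid $M$ in which any two elements have a common left multiple embeds in a group $G=M^{-1}M$, and every presentation of $M$ is also a group presentation of $G$.

**Lemma 1.2.** *Let $M$ be a left cancellative monoid generated by a finite set $S$, and let $\Delta\in M$ satisfy*

$$\text{for each } s\in S \text{ there is } t\in S \text{ with } ts=\Delta. \tag{D}$$

*Then $\Delta M=M\Delta$, and $M$ is right cancellative. A central element has the same left and right divisors, and every finite subset of $M$ consists of divisors of some central power of $\Delta$.*

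*Proof.* If $z=xy$ is central, then $xyx=zx=xz$, so $yx=z$. Thus the left and right divisors of $z$ coincide.

For $s\in S$, choose $\partial s\in S$ with $(\partial s)s=\Delta$. By left cancellation $\partial$ is injective, so it permutes $S$. We have

$$\Delta s=(\partial^2s)(\partial s)s=(\partial^2s)\Delta .$$

Hence $\Delta M=M\Delta$, and $C=\Delta^e$ is central, where $e$ is the order of $\partial^2$. Each element of $S$ divides $C$. Moreover, $x'x=C^i$ and $y'y=C^j$ imply $y'x'xy=C^{i+j}$. So every element of $M$ divides $C^k$ for all large $k$.

Finally, $yx=zx$ implies $yC^k=zC^k$ for large $k$. Hence $C^ky=C^kz$, and $y=z$. ∎

The lemma applies to every Garside monoid, with $S$ the set of divisors of a Garside element. We now prove a converse.

**Proposition 1.3.** *Let $M$ be a conical, left cancellative monoid in which any two elements have a right lcm. Let $P$ be a finite set that contains $1$, generates $M$, and satisfies*

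$$x\vee p\in xP\qquad(x\in M,\ p\in P). \tag{1.1}$$

*Let $S$ be the closure of $P$ under $\vee$, and let $\Delta$ be the largest element of the finite set $S$. Then $M$ is a Garside monoid if and only if* (D) *holds.*

*Proof.* We begin with two observations.

*Every right divisor of $\Delta$ lies in $S$.* Suppose $xy=\Delta$. For $p\in P$, write $x\vee p=xp'$ with $p'\in P$. Then $xy=\bigvee_p(x\vee p)=x\bigvee_p p'$, so $y\in S$.

*Every element has finitely many right divisors.* We show by induction on $n$ that $x\vee z\in xP^n$ for all $x\in M$ and $z\in P^n$. The case $n=0$ is clear. For $z=pz'$ with $p\in P$ and $z'\in P^{n-1}$, write $x\vee p=px'$. Then

$$x\vee z=px'\vee pz'=p(x'\vee z')\in px'P^{n-1}\subseteq xP^n .$$

In particular, $xy=z\in P^n$ implies $y\in P^n$.

Suppose $M$ is a Garside monoid. Send $t\in S$ to the element $s$ with $ts=\Delta$. This maps $S$ into $S$ by the first observation, and it is injective by right cancellation. It is therefore onto, which is (D).

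Conversely, assume (D). By Lemma 1.2, $M$ is cancellative, so every element also has finitely many left divisors. A factorization of $x$ into nontrivial factors gives a strictly increasing chain of left divisors of $x$. Its length is therefore bounded, and a longest such factorization consists of atoms. Thus $M$ is atomic. The join of the common left divisors of two elements is their left gcd.

For fixed $z$, the equation $xy=z$ defines an order-reversing bijection from the left divisors of $z$ to its right divisors, the latter ordered by right divisibility. So the right divisors of $z$ form a lattice. By Lemma 1.2, any two elements $a,b$ lie in such a lattice, for some $z$. Their meet there is a right gcd in $M$. Their join $m$ there is a left lcm in $M$. Indeed, if $z'$ is any common left multiple of $a$ and $b$, then so is the right gcd of $z$ and $z'$. This gcd lies in the lattice, so $m$ right-divides it, and hence right-divides $z'$.

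Finally, the elements of $S$ are left divisors of $\Delta$, and are right divisors by (D). If $xy=\Delta$, then $y\in S$ by the first observation, and $x\in S$ by (D) and right cancellation. So $\Delta$ is a Garside element. ∎

## 2. The biautomatic structure

Let $M$ be a Garside monoid with Garside element $\Delta$ and group of fractions $G$. Let $S$ be the set of divisors of $\Delta$. Extend $\le$ to $G$ by declaring $g\le h$ when $g^{-1}h\in M$.

**Lemma 2.1.** *The ordered set $G$ is a lattice. Left multiplications and right multiplication by $\Delta$ are automorphisms of it. For all $g,h\in G$, we have $g\le h\Delta^k$ for all large $k$.*

*Proof.* These multiplications are order automorphisms, the last because $\Delta M=M\Delta$. By Lemma 1.2, any finite subset of $G$ is carried into $M$ by a central power of $\Delta$. Applying this to $g^{-1}h$ gives the last assertion.

It also shows that we need only find joins and meets for $g,h\in M$. All their upper bounds lie in $M$, so their right lcm is their join in $G$. Thus $G$ has joins. If $z\le g,h$, then $z\vee1$ is a common left divisor of $g$ and $h$ in $M$. So their left gcd is their meet in $G$. ∎

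**Definition 2.2.** For $g,h\in G$, let $\delta(g,h)$ be the least $k\ge0$ with $g\le h\Delta^k$. For integers $t\ge0$, put

$$c_t(g,h)=g\Delta^t\wedge h,\qquad c_{-t}(g,h)=g\wedge h\Delta^t. \tag{2.1}$$

The function $\delta$ satisfies the triangle inequality, by Lemma 2.1. Fix $g,h$, and put $p=\delta(g,h)$ and $q=\delta(h,g)$. For $t\ge0$, we have $c_t=h$ exactly when $t\ge q$, and $c_{-t}=g$ exactly when $t\ge p$. Moreover,

$$c_{t+1}=c_t\Delta\wedge h,\qquad c_{-t-1}=c_{-t}\Delta\wedge g. \tag{2.2}$$

Hence $c_t\le c_{t+1}\le c_t\Delta$, so $y_{t+1}=c_t^{-1}c_{t+1}$ lies in $S$. If $y_{t+1}=1$, then (2.2) makes the sequence constant from $t$ onwards, so $t\ge q$. The same holds for $x_{t+1}=c_{-t}^{-1}c_{-t-1}$, with $p$ in place of $q$.

Let $A$ consist of the elements of $S\setminus\{1\}$ and their inverses. We have shown that $c_{-p},\dots,c_q$ is a path from $g$ to $h$ in the Cayley graph of $(G,A)$, with label

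$$W(g,h)=x_p^{-1}\cdots x_1^{-1}\,y_1\cdots y_q. \tag{2.3}$$

In particular, the word metric satisfies

$$d_A(g,h)\le\delta(g,h)+\delta(h,g). \tag{2.4}$$

The word $W(g,h)$ depends only on $g^{-1}h$, and its formal inverse is $W(h,g)$. So these words form a language $L=L^{-1}$ that maps bijectively onto $G$.

**Lemma 2.3.** *A word of the shape (2.3), with all $x_i,y_i$ in $S\setminus\{1\}$, belongs to $L$ if and only if*

$$x_1\wedge y_1=1,\qquad \Delta\wedge x_ix_{i+1}=x_i,\qquad \Delta\wedge y_iy_{i+1}=y_i$$

*whenever the letters involved exist. Consequently $L$ is regular.*

*Proof.* Put $x_i=1$ for $i>p$ and $y_i=1$ for $i>q$. The additional conditions this creates hold trivially. Read the word as a path from some $g$ to some $h$, with vertices $e_{-t}=e_0x_1\cdots x_t$ and $e_t=e_0y_1\cdots y_t$. The conditions become

$$e_0=e_{-1}\wedge e_1,\qquad e_{\pm(t+1)}=e_{\pm t}\Delta\wedge e_{\pm(t+2)}\quad(t\ge0). \tag{2.5}$$

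Substituting (2.1) shows that the vertices $c_t(g,h)$ satisfy (2.5).

Conversely, assume (2.5). The equality $e_{t+1}=e_t\Delta\wedge h$ is clear for $t\ge q$. It follows for all $t\ge0$ by descending induction, since

$$e_{t+1}=e_t\Delta\wedge e_{t+2}=e_t\Delta\wedge e_{t+1}\Delta\wedge h=e_t\Delta\wedge h.$$

By symmetry, the $e_t$ satisfy both recurrences (2.2). Hence $e_0=e_{-1}\wedge e_1=e_0\Delta\wedge c_0$. Substituting this equality into itself gives $e_0=e_0\Delta^k\wedge c_0$ for all $k\ge1$. Taking $k$ large gives $e_0=c_0$. The recurrences now give $e_t=c_t$ for all $t\in\mathbb Z$, so the word is $W(g,h)$.

Both the shape (2.3) and the stated conditions are restrictions on pairs of consecutive letters. So $L$ is regular. ∎

We use the following criterion [11, Theorem 2.3.5 and Section 2.5]. Let $L$ be a regular language over a finite symmetric generating set, mapping onto $G$. Suppose that any two paths from $1$ labelled by words of $L$, with endpoints at distance at most $1$, stay a uniformly bounded distance apart at equal times. (A path stays at its endpoint once it has arrived.) Then $L$ defines an automatic structure. The structure is biautomatic if $L^{-1}$ also defines one.

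*Proof of Theorem A.* Suppose $d_A(g,g')\le1$ and $d_A(h,h')\le1$. Use primes for the data attached to $(g',h')$. We have $g\le g'\Delta$ and $h\le h'\Delta$, so (2.1) gives $c_t\le c'_t\Delta$ for every $t\in\mathbb Z$. Likewise $c'_t\le c_t\Delta$. Thus $d_A(c_t,c'_t)\le2$ by (2.4).

The triangle inequality for $\delta$ gives $|p-p'|\le2$. At any time $i\ge0$ the two paths are at $c_{i-p}$ and $c'_{i-p'}$, and these are at distance at most $4$. Since $L$ is regular and $L=L^{-1}$, it defines a biautomatic structure. ∎

## 3. Presentations and reversing

From now on, $\Sigma$ is a finite alphabet. When its letters represent generators of a monoid, not necessarily distinct, $\overline u$ denotes the value of the word $u$.

**Definition 3.1.** A *reversing function* is a map $f:\Sigma\times\Sigma\to\Sigma^*$ with $f(a,a)=\varepsilon$ for all $a$. Let $R_f$ be the set of relations $af(a,b)=bf(b,a)$, and let $\equiv$ be the congruence they generate. An *lcm selector* for a monoid generated by $\Sigma$ is a map $f:\Sigma\times\Sigma\to\Sigma^*$ such that $af(a,b)$ always represents $\overline a\vee\overline b$.

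Partial maps are allowed in [6], but the hypotheses of either part of Theorem B′ force $f$ to be total. Both sides of each relation are nonempty, so $u\equiv\varepsilon$ implies $u=\varepsilon$.

A *reversing step* on a word over $\Sigma\cup\Sigma^{-1}$ replaces a factor $a^{-1}b$ by $f(a,b)f(b,a)^{-1}$. Distinct factors of this kind cannot overlap, so two different steps can be performed in either order with the same result. Reversing is therefore confluent, and a word reverses to at most one word $v'u'^{-1}$ with $u',v'\in\Sigma^*$.

For $u,v\in\Sigma^*$, if $u^{-1}v$ reverses to such a word, we put

$$u\backslash v=v',\qquad u\sqcup v=u\,(u\backslash v).$$

Taking formal inverses shows that $v\backslash u$ then exists and equals $u'$. For letters, $a\backslash b=f(a,b)$.

**Lemma 3.2.** *We have $u\backslash u=u\backslash\varepsilon=\varepsilon$ and $\varepsilon\backslash u=u$. If $u\backslash w$ and $v\backslash(u\backslash w)$ exist, then*

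$$(uv)\backslash w=v\backslash(u\backslash w), \tag{3.1}$$

$$w\backslash(uv)=(w\backslash u)\,\big((u\backslash w)\backslash v\big). \tag{3.2}$$

*If $u\backslash v$ exists, then*

$$u\sqcup v\equiv v\sqcup u. \tag{3.3}$$

*Proof.* The first equalities are immediate. For (3.1) and (3.2), reverse $v^{-1}u^{-1}w$ by treating first $u^{-1}w$ and then $v^{-1}(u\backslash w)$.

For (3.3), view a signed word as a path, whose negative letters are edges crossed backwards. Consider labellings of its vertices by elements of $\langle\Sigma;R_f\rangle^+$ such that each $a$-edge goes from a label $\overline a m$ to the label $m$. If a word obtained by a reversing step has such a labelling, then the original word has one with the same end labels. Indeed, the ends of $f(a,b)f(b,a)^{-1}$ carry $\overline{f(a,b)}\,m$ and $\overline{f(b,a)}\,m$ for some $m$, and the middle vertex of $a^{-1}b$ can be given the label $\overline{af(a,b)}\,m=\overline{bf(b,a)}\,m$.

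Now $v'u'^{-1}$ has a labelling with ends $\overline{v'}$ and $\overline{u'}$. Hence so does $u^{-1}v$, which means that $uv'\equiv vu'$. ∎

Write $u\sim v$ if $u\backslash v=v\backslash u=\varepsilon$. By (3.3), this implies $u\equiv v$.

**Definition 3.3.** A reversing function satisfies $(**)$ if the following hold.

(a) The closure $X$ of $\Sigma\cup\{\varepsilon\}$ under $\backslash$ exists, meaning that all reversings involved terminate, and it is finite.

(b) Every triple $(x,y,z)$ of words of $X$ has the *cube property*

$$(x\backslash y)\backslash(x\backslash z)\sim(y\backslash x)\backslash(y\backslash z).$$

(c) The closure $Y$ of $X$ under $\sqcup$ contains a word $\Omega$ such that, for every $u\in Y$, we have $\Omega\backslash u=\varepsilon$ and $v\backslash\Omega\sim u$ for some $v\in Y$.

**Lemma 3.4.** *Assume* (a). *Then $u\backslash v$ exists for all words $u,v$, and $u\backslash x\in X$ for all $x\in X$.*

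*Proof.* The second assertion follows from (3.1) by induction on the length of $u$. In particular $v\backslash a$, and hence $a\backslash v$, exists for every word $v$ and letter $a$. Another induction with (3.1) gives the first assertion. ∎

Both parts of Theorem B′ will pass through the following notion.

**Definition 3.5.** Let $M$ be a monoid generated by $\Sigma$. A reversing function $f$ is *exact* for $M$ if $M$ is left cancellative, only $\varepsilon$ represents $1$, and, for all words $u,v$, the word $u\sqcup v$ exists and represents the right lcm of $\overline u$ and $\overline v$.

**Lemma 3.6.** *Let $f$ be exact for $M$. Then $u\sim v$ is equivalent to $\overline u=\overline v$. If* (a) *holds, then* (c) *holds if and only if $M$ is a Garside monoid.*

*Proof.* Exactness implies that $M$ is conical, and that $v\backslash u=\varepsilon$ is equivalent to $\overline u\le\overline v$. This gives the first assertion.

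Assume (a). By Lemma 3.4, the set $P$ of values of $X$ satisfies (1.1), so Proposition 1.3 applies. In its notation, the set of values of $Y$ is $S$. The first clause of (c) says that $\overline\Omega=\Delta$, and $v\backslash\Omega\sim u$ then says that $\overline v\,\overline u=\Delta$. So (c) is equivalent to (D). ∎

*Proof of Theorem B′(i).* Since $M$ is conical and $1\notin\Sigma$, only $\varepsilon$ represents $1$. Hence $f(a,a)=\varepsilon$. The relations $R_f$ hold in $M$, so $u\sqcup v$ and $v\sqcup u$ have the same value when they exist.

We claim that, if $\overline u,\overline v\le z$, then $u\sqcup v$ exists and its value is at most $z$. Use induction on $\|z\|$ and, for fixed $\|z\|$, on the total length of $u$ and $v$. The claim is clear if one word is empty or both are letters.

Otherwise, by symmetry, write $u=u_1u_2$ with both factors nonempty, and $z=\overline{u_1}z'$. By the claim for $(u_1,v,z)$, the word $u_1\backslash v$ exists and has value at most $z'$. Also $\overline{u_2}\le z'$ and $\|z'\|<\|z\|$, so the claim holds for $(u_2,u_1\backslash v,z')$. By (3.1), the word $u\sqcup v=u_1\big(u_2\sqcup(u_1\backslash v)\big)$ exists and has value at most $z$.

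Taking $z=\overline u\vee\overline v$ shows that $f$ is exact. By Lemma 3.6, $\overline u=\overline v$ implies $u\sim v$, hence $u\equiv v$. So $M=\langle\Sigma;R_f\rangle^+$.

For (a), Lemma 1.2 gives a central element $C$ divisible by every generator. The words with value at most $C$ have length at most $\|C\|$, so they form a finite set containing $\Sigma\cup\{\varepsilon\}$. If $u,v$ belong to it, then $C=\overline u\cdot\overline{u\backslash v}\cdot m$ for some $m$. Thus $\overline{u\backslash v}\cdot m$ is a right divisor of $C$, hence a left divisor. The set is therefore closed under $\backslash$.

For (b), formula (3.1) gives $(x\backslash y)\backslash(x\backslash z)=(x\sqcup y)\backslash z$. Its value $m$ is determined by the equation $(\overline x\vee\overline y)\,m=\overline x\vee\overline y\vee\overline z$, which is symmetric in $x$ and $y$. Lemma 3.6 now gives (b), and it also gives (c). ∎

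## 4. The cube property

In this section, $f$ is any reversing function satisfying (a) and (b). By Lemma 3.4, the operation $\backslash$ is defined everywhere.

**Lemma 4.1.** *If $y,z\in X$ and $y\sim z$, then $y\backslash w\equiv z\backslash w$ for every word $w$.*

*Proof.* Let $a$ be a letter. The cube property at $(y,z,a)$ reads $y\backslash a\sim z\backslash a$. At $(a,y,z)$ it reads $(a\backslash y)\backslash(a\backslash z)\sim\varepsilon$, so this word is empty. Exchanging $y$ and $z$, we conclude that $a\backslash y\sim a\backslash z$. Both words lie in $X$.

The lemma is trivial for $w=\varepsilon$. It follows in general by induction on length, since (3.2) gives

$$y\backslash(aw)=(y\backslash a)\big((a\backslash y)\backslash w\big)\equiv(z\backslash a)\big((a\backslash z)\backslash w\big)=z\backslash(aw).\qquad∎$$

**Proposition 4.2.** *For all words $u,v,v'$, the relation $v\equiv v'$ implies $u\backslash v\equiv u\backslash v'$.*

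*Proof.* By (3.1), the map $v\mapsto u\backslash v$ is a composite of the corresponding maps for the letters of $u$. So we may assume that $u$ is a letter. We may also assume that $v$ and $v'$ differ by one defining relation:

$$v=r\,a\,(a\backslash b)\,w,\qquad v'=r\,b\,(b\backslash a)\,w,$$

with $a,b\in\Sigma$ and $r,w\in\Sigma^*$. Put $x=r\backslash u$ and $y=(a\backslash b)\backslash(a\backslash x)$. Both lie in $X$ by Lemma 3.4. Three applications of (3.2) give

$$u\backslash v=\big[u\backslash r\big]\cdot\big[(x\backslash a)\,\big((a\backslash x)\backslash(a\backslash b)\big)\big]\cdot\big[y\backslash w\big]. \tag{4.1}$$

The expression for $u\backslash v'$ is obtained by exchanging $a$ and $b$. We check that this exchange preserves the $\equiv$-class of each bracket.

The first bracket does not change. By the cube property at $(a,x,b)$, the second is equivalent to $(x\backslash a)\sqcup(x\backslash b)$, whose class is symmetric in $a$ and $b$ by (3.3). By the cube property at $(a,b,x)$, the exchange replaces $y$ by a word $z\in X$ with $y\sim z$. Lemma 4.1 therefore applies to the third bracket. ∎

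**Corollary 4.3.** *The function $f$ is exact for $\langle\Sigma;R_f\rangle^+$.*

*Proof.* We know that only $\varepsilon$ represents $1$. By (3.2), $u\backslash(uw)=w$. So Proposition 4.2 shows that $uw\equiv uw'$ implies $w\equiv w'$, which is left cancellation.

By (3.3), the word $u\sqcup v$ represents a common right multiple of $\overline u$ and $\overline v$. Any common right multiple is represented by words $uw\equiv vw'$, and then

$$w=u\backslash(uw)\equiv u\backslash(vw')=(u\backslash v)\big((v\backslash u)\backslash w'\big).$$

Hence $\overline{u\sqcup v}\le\overline{uw}$, and $u\sqcup v$ represents the right lcm. ∎

## 5. Recognition

*Proof of Theorem B′(ii).* By (a), (b) and Corollary 4.3, the function $f$ is exact for $\langle\Sigma;R_f\rangle^+$. In particular it is an lcm selector. By (c) and Lemma 3.6, the monoid is a Garside monoid. ∎

*Proof of Theorem B.* First, $(**)$ is semi-decidable. Starting from $\Sigma\cup\{\varepsilon\}$, repeatedly add the words $x\backslash y$ until nothing new appears. This process halts exactly when (a) holds. Condition (b) is then a finite check.

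If (b) holds, then $f$ is exact, so $\sim$ decides equality in the monoid and $\sqcup$ computes joins. We can therefore list representatives of the joins of all subsets of $P$, the set of values of $X$, and decide (D). As shown in the proof of Lemma 3.6, this decides (c). Thus the pairs $(\Sigma,f)$ satisfying $(**)$ can be enumerated.

Every Garside monoid has a finite generating set not containing $1$, and an lcm selector on that set. By Theorem B′, the enumerated monoids $\langle\Sigma;R_f\rangle^+$ are exactly the Garside monoids, up to isomorphism. By Ore's theorem, the groups $\langle\Sigma;R_f\rangle$ are exactly the Garside groups.

An isomorphism between two finitely presented monoids, or groups, has a finite certificate. It consists of images of the generators in both directions, together with derivations showing that the relations are respected and that both composites fix the generators. Running through all finite presentations, all enumerated pairs $(\Sigma,f)$ and all certificates in parallel gives the required enumerations. ∎

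**Remark.** The statement of $(**)$ in [6] also asserts that (a) and (b) make $Y$ finite. We did not need this, but it follows quickly. Let $S$ be the finite set of values of $Y$. Every word of $Y$ is a product $x_1\cdots x_k$ of words of $X$ whose partial products have values in $S$. Indeed, this property holds on $X$ and is preserved by $\sqcup$, because (3.2) and Lemma 3.4 show that $u\sqcup(x_1\cdots x_j)$ is $u\sqcup(x_1\cdots x_{j-1})$ followed by a word of $X$. Once empty factors are deleted, the values of the partial products increase strictly. So $k\le|S|$, and $Y$ is finite.

## References

[1] M. Calvez & B. Wiest, *Curve graphs and Garside groups*, Geom. Dedicata **188** (2017) 195–213.

[2] J. Chalopin, V. Chepoi, A. Genevois, H. Hirai & D. Osajda, *Helly groups*, Geom. Topol. **29** (2025) 1–70.

[3] R. Charney, *Artin groups of finite type are biautomatic*, Math. Ann. **292** (1992) 671–683.

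[4] R. Charney, *Geodesic automation and growth functions for Artin groups of finite type*, Math. Ann. **301** (1995) 307–324.

[5] P. Dehornoy, *Groups with a complemented presentation*, J. Pure Appl. Algebra **116** (1997) 115–137.

[6] P. Dehornoy, *Groupes de Garside*, Ann. Sci. École Norm. Sup. **35** (2002) 267–306; arXiv:math/0111157.

[7] P. Dehornoy, *A cancellativity criterion for presented monoids*, arXiv:1802.04607.

[8] P. Dehornoy, with F. Digne, E. Godelle, D. Krammer & J. Michel, *Foundations of Garside Theory*, EMS Tracts in Mathematics 22 (2015); addenda, arXiv:1412.5299.

[9] P. Dehornoy & V. Gebhardt, *Algorithms for Garside calculus*, arXiv:1301.3277.

[10] P. Dehornoy & L. Paris, *Gaussian groups and Garside groups, two generalisations of Artin groups*, Proc. London Math. Soc. **79** (1999) 569–604.

[11] D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson & W. Thurston, *Word Processing in Groups*, Jones and Bartlett (1992).

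[12] F. A. Garside, *The braid group and other groups*, Quart. J. Math. Oxford **20** (1969) 235–254.

[13] T. Haettel, *Lattices, injective metrics and the $K(\pi,1)$ conjecture*, arXiv:2109.07891.

[14] T. Haettel & J. Huang, *Lattices, Garside structures and weakly modular graphs*, arXiv:2211.03257.

[15] J. Huang & D. Osajda, *Helly meets Garside and Artin*, Invent. Math. **225** (2021) 395–426.

[16] W. Rump, *L-algebras, self-similarity, and l-groups*, J. Algebra **320** (2008) 2328–2348.
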